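\documentclass[11pt,oneside]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CP}{\mathbb{CP}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\aaa}{\mathfrak{a}}
\newcommand{\pp}{\mathbf{p}}
\newcommand{\pd}{\partial}
\DeclareMathOperator{\Arg}{Arg}

\begin{document}

\title{Hexagonal lattice diagrams and trinomial curves in $\CP^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
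We give a short proof of Zupan's theorem that, among genus-minimizing surfaces of positive genus in $\CP^2$, those isotopic to complex curves are exactly those with hexagonal lattice diagrams. One inequality classifies the diagrams, and each diagram is the shadow of an explicit curve whose equation has three terms. The argument treats all eight families of diagrams and both directions of the theorem together, and it uses no symplectic topology. It also shows that Zupan's varieties $\V_d$ and $\V_d'$ are in efficient bridge position for $d\geq 3$.
\end{abstract}

\maketitle

\section{Introduction}

A very regular picture often comes from a very simple equation. This paper explains one instance of that principle in the theory of bridge trisections: the honeycomb patterns that describe complex curves in $\CP^2$ come from trinomials.

A surface in bridge position with respect to the genus one trisection of $\CP^2$ is recorded by a \emph{shadow diagram}, which consists of three systems of arcs in the central torus~\cite{MZ}. When the arcs are the edges of a honeycomb on the torus, one has a \emph{hexagonal lattice diagram}. Precise definitions are in Section~\ref{sec:prelim}. Write $\C_d$ for a nonsingular plane curve of degree $d$. Our goal is a new proof of the following theorem of Zupan.

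\begin{theorem}[{\cite[Theorem 1.1]{Z}}]\label{thm:main}
Suppose that $\K\subset\CP^2$ has positive genus and minimizes genus in its homology class. Then $\K$ admits a hexagonal lattice diagram if and only if it is isotopic to some $\C_d$.
\end{theorem}

Hexagonal diagrams for $\C_d$ were first found by Lambert-Cole and Meier~\cite{LCM}. Zupan's proof of the converse has two stages. An examination of 216 cases leaves eight families of diagrams. These are then identified, two families at a time, by inductions that match smoothings of overlapping diagrams with resolutions of intersecting surfaces. The base cases use Lambert-Cole's characterization of symplectic surfaces~\cite{LCsymp} and the solution of the symplectic isotopy problem in low degree.

We instead read an equation off the diagram. For $d\geq3$ and $\pp=(p_1,p_2,p_3)\in\{0,1\}^3$, let
\[
V_{\pp}=\{z_2^{p_1}z_3^{d-p_1}+z_3^{p_2}z_1^{d-p_2}+z_1^{p_3}z_2^{d-p_3}=0\}\subset\CP^2 .
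\]

\begin{theorem}\label{thm:tri}
Each $V_{\pp}$ is nonsingular and admits a hexagonal lattice diagram. Conversely, every hexagonal lattice diagram of a genus-minimizing surface of positive genus is one of these diagrams, up to isotopy, reversal of orientation, and the interchange of $z_1$ and $z_2$.
\end{theorem}

There are four triples $\pp$ up to cyclic permutation, and the interchange doubles this number. This accounts for the eight families of \cite[Theorem 1.2]{Z}.

The idea of the proof is as follows. A honeycomb on a torus is a covering of a theta graph. Away from the coordinate lines, a trinomial curve is a covering of the pair of pants $w_1+w_2+w_3=0$, which has a theta graph as its spine. These turn out to be the same covering. The one obstacle is that $V_{\pp}$ may pass through the cores of the solid tori of the trisection, and we remove it by rotating the trisection in the moment triangle. No rotation is needed for $\pp=(1,1,1)$, so we also recover the positive genus cases of \cite[Theorem 1.5]{Z}, on which Zupan's Stein trisections are based.

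\begin{corollary}\label{cor:rigid}
For $d\geq3$, the varieties
\[
\V_d=\{z_1z_2^{d-1}+z_2z_3^{d-1}+z_3z_1^{d-1}=0\},\qquad
\V_d'=\{z_1^{d-1}z_2+z_2^{d-1}z_3+z_3^{d-1}z_1=0\}
\]
are, without any isotopy, in bridge position with respect to the standard trisection. Each meets every sector in one disk and has a hexagonal lattice diagram.
\end{corollary}

Several ingredients come from earlier work. Ueda and Yamazaki~\cite[Section 7]{UY}, following Feng, He, Kennaway, and Vafa~\cite{FHKV}, used the covering of the pair of pants to show that the image of a trinomial curve under the argument map retracts onto a honeycomb. Zupan~\cite[Section 5]{Z} studies $\V_d$ by viewing its three monomials as the sides of a triangle, and Lemma~\ref{lem:arcs} borrows this view. Binomial curves supply trivial disks in work of Islambouli, Karimi, Lambert-Cole, and Meier~\cite[Section 3]{IKLM}, and discarding a monomial where it is dominated is a standard device of tropical geometry. The elementary facts in Lemmas~\ref{lem:cover} and~\ref{lem:degree} appear in \cite[Section 2]{Z} and \cite[Section 2]{LCthom}; we include proofs. The only result about bridge trisections that we quote is that a diagram determines its surface.

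\subsection{Layout of the paper}
Section~\ref{sec:prelim} fixes conventions and classifies the diagrams. Section~\ref{sec:tools} contains two standard isotopy arguments. Section~\ref{sec:curves} finds the diagram of $V_{\pp}$ and proves the results above. Section~\ref{sec:questions} raises two questions.

\section{Preliminaries and the classification of diagrams}\label{sec:prelim}

Surfaces $\K\subset\CP^2$ are smooth, closed, connected, and oriented so that their degree $d$ is nonnegative. Indices are taken modulo $3$. The nonsingular curves of degree $d$ form a connected family, so they are all isotopic, and $\chi(\C_d)=3d-d^2$.

The \emph{standard trisection} $\T$ consists of the $4$-balls, solid tori, and torus
\begin{gather*}
X_j=\{|z_j|,|z_{j+1}|\leq|z_{j+2}|\},\qquad
H_j=X_{j-1}\cap X_j=\{|z_j|\leq|z_{j+1}|=|z_{j+2}|\},\\
\Sigma=\{|z_1|=|z_2|=|z_3|\}.
\end{gather*}
Let $\alpha_j$ be the homology class of the circle in $\Sigma$ obtained by rotating $z_j$. It is the meridian of $H_j$. We have $\alpha_1+\alpha_2+\alpha_3=0$, and the intersection pairing is $\langle\alpha_j,\alpha_{j+1}\rangle=1$.

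A system of properly embedded arcs or disks is \emph{trivial} if it is isotopic rel boundary into the boundary. A surface $\K$ transverse to $\Sigma$ and the $H_j$ is in \emph{bridge position} if each $\tau_j=\K\cap H_j$ is a trivial system of $b$ arcs and each $\D_j=\K\cap X_j$ is a trivial system of $c_j$ disks. Counting cells gives
\begin{equation}\label{eq:chi}
\chi(\K)=c_1+c_2+c_3-b.
\end{equation}
Orient the arcs so that $\pd\D_j=\tau_j-\tau_{j+1}$. At each point of $\K\cap\Sigma$, the three arcs then all begin or all end. Pushing each $\tau_j$ rel endpoints onto disjoint arcs $\aaa_j\subset\Sigma$ gives a \emph{shadow diagram} $(\aaa_1,\aaa_2,\aaa_3)$. Every surface isotopic to $\K$ is said to \emph{admit} this diagram.

\begin{theorem}[{Meier--Zupan \cite[Lemma 2.3 and Corollary 2.4]{MZ}}]\label{thm:MZ}
Trivial disk systems in a $4$-ball with the same boundary are isotopic rel boundary. Consequently, surfaces with isotopic shadow diagrams are isotopic.
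\end{theorem}

A shadow diagram is a \emph{hexagonal lattice diagram} if its arcs have disjoint interiors and divide $\Sigma$ into hexagons, each having one pair of opposite sides in each $\aaa_j$. In that case $L_j=\aaa_j-\aaa_{j+1}$ is an embedded oriented multicurve in $\Sigma$, isotopic in $\pd X_j$ to the unlink $\pd\D_j$. Define integers $p_j,q_j$ by
\[
[L_j]=p_j\alpha_j+q_j\alpha_{j+1}.
\]

\begin{lemma}\label{lem:cover}
A hexagonal lattice diagram is determined up to isotopy by the classes $[L_j]$. Moreover, $b=|\langle L_1,L_2\rangle|$, and $L_j$ is the $(p_j,q_j)$ torus link in $\pd X_j$, so $c_j=\gcd(p_j,q_j)$.
\end{lemma}

\begin{proof}
Let $T$ be the torus made from one hexagon with boundary word $e_1e_2^{-1}e_3e_1^{-1}e_2e_3^{-1}$. If the arcs of $\aaa_j$ are labeled $e_j$, then every hexagon of the diagram has this same boundary word. This gives a map $\pi\colon\Sigma\to T$ that is a homeomorphism on each open cell. The three corners at a vertex carry different pairs of labels, so they map to the three different corners at its image. Thus $\pi$ is a covering of degree $b$.

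Since $L_j$ is the preimage of the essential simple closed curve $e_j-e_{j+1}$, it consists of essential, coherently oriented parallel curves, and
\[
\pi_*[L_j]=b\,[e_j-e_{j+1}].
\]
The classes $[e_1-e_2]$ and $[e_2-e_3]$ form a basis and $|\det\pi_*|=b$, so $b\,|\langle L_1,L_2\rangle|=b^2$. Hence the classes $[L_j]$ determine $b$ and then $\pi_*$. Two coverings with the same $\pi_*$ differ by a homeomorphism of $\Sigma$ that acts trivially on homology, and such a homeomorphism is isotopic to the identity.
\end{proof}

\begin{lemma}\label{lem:degree}
We have $q_j+p_{j+1}=d$ and $\langle L_1,L_2\rangle=d^2-\sum_j p_jq_j$.
\end{lemma}

\begin{proof}
Isotope $\K$ so that the arcs $\tau_j$ lie close to their shadows. Then $p_j$ and $q_j$ are the winding numbers of $z_j/z_{j+2}$ and $z_{j+1}/z_{j+2}$ along $\pd\D_j$. In other words,
\begin{equation}\label{eq:pq}
p_j=\D_j\cdot\{z_j=0\},\qquad q_j=\D_j\cdot\{z_{j+1}=0\}.
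\end{equation}
The line $\{z_{j+1}=0\}$ lies in $X_j\cup X_{j+1}$ and has intersection number $d$ with $\K$. This gives the first formula. For the second, substitute the first into $\langle L_1,L_2\rangle=p_1p_2-p_1q_2+q_1q_2$.
\end{proof}

\begin{proposition}\label{prop:classify}
Suppose that $\K$ has a hexagonal lattice diagram, that $d\geq3$, and that $g(\K)\leq g(\C_d)$. Then either all $p_j$ lie in $\{0,1\}$ or all $q_j$ lie in $\{0,1\}$.
\end{proposition}

\begin{proof}
The torus link $L_j$ is an unlink, so $|p_j|\leq1$ or $|q_j|\leq1$. If $|p_j|>1$ for some $j$, then $|q_j|\leq1$, so $p_{j+1}=d-q_j>1$, and we can continue around the cycle. Therefore either all $|p_j|\leq1$ or all $|q_j|\leq1$.

By the two lemmas, $b\geq d^2-\sum p_jq_j$ and $3d=\sum(p_j+q_j)$. Hence \eqref{eq:chi} gives
\[
0\leq\chi(\K)-(3d-d^2)\leq\sum_j\,(c_j+p_jq_j-p_j-q_j).
\]
Suppose that all $|p_j|\leq1$, so that all $q_j\geq2$. The $j$th summand is zero if $p_j=0$, since then $c_j=q_j$. It is zero if $p_j=1$, since then $c_j=1$. If $p_j=-1$ it equals $2-2q_j<0$. So no $p_j$ is $-1$. The other case is the same, with the letters $p$ and $q$ exchanged.
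\end{proof}

\begin{remark}\label{rmk:swap}
Interchanging $z_1$ and $z_2$ is isotopic to the identity, because $\mathrm{PGL}_3(\mathbb C)$ is connected. It permutes the sectors of $\T$ and takes hexagonal lattice diagrams to hexagonal lattice diagrams. By \eqref{eq:pq}, it exchanges the two alternatives of Proposition~\ref{prop:classify}. The families (A), (B), (C), (D) of~\cite{Z} are the cases of the first alternative with $\sum p_j=3,2,1,0$. The families (E), (F), (G), (H) are the cases of the second with $\sum q_j=3,2,1,0$.
\end{remark}

\section{Tools for recognizing bridge position}\label{sec:tools}

\subsection{Rotating the trisection}
Let $\mu=(|z_1|^2,|z_2|^2,|z_3|^2)/\sum|z_j|^2$ be the moment map, whose image is an equilateral triangle. For $0\leq\kappa\leq1$, let $H_j^\kappa$ be the set of points with
\begin{equation}\label{eq:H}
(|z_{j-1}|^2:|z_j|^2:|z_{j+1}|^2)=(1+\kappa t:1-t:1)\quad\text{for some } t\in[0,1].
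\end{equation}
This is a solid torus, with boundary $\Sigma$ at $t=0$ and core at $t=1$. It lies over a segment from the barycenter to an interior point of the side $\mu_j=0$. The three segments meet at equal angles and rotate as $\kappa$ varies. The solid tori cut $\CP^2$ into sectors $X_j^\kappa$ with $\pd X_j^\kappa=H_j^\kappa\cup H_{j+1}^\kappa$. Call this decomposition $\T_\kappa$, so that $\T_0=\T$.

\begin{lemma}\label{lem:rotate}
There is an isotopy of $\CP^2$ that carries $\T_\kappa$ to $\T$, fixes $\Sigma$ pointwise, and preserves each coordinate line.
\end{lemma}

\begin{proof}
The motion of the segments is induced by a vector field on the triangle that vanishes at the barycenter and is tangent to the sides. (Take the rotation field, correct it near the sides by a multiple of the radial field, and cut it off near the vertices.) Such a field has the form $\dot\mu_j=a_j(\mu)\mu_j$ with $a_j$ smooth. It lifts to the smooth field $\dot z_j=\frac12a_j(\mu)z_j$ on $\CP^2$, whose flow has the stated properties.
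\end{proof}

So we may compute shadow diagrams in any $\T_\kappa$.

\subsection{Deforming disks}
In the coordinates $x=z_1/z_3$ and $y=z_2/z_3$, we have $X_1^\kappa=\{g_1\leq0,\ g_2\leq0\}$, where
\[
g_1=(1+\kappa)|y|^2-\kappa|x|^2-1,\qquad g_2=|x|^2+\kappa|y|^2-1-\kappa.
\]
The face $g_i=0$ is $H_i^\kappa$. A vector at a boundary point \emph{points outward} if $dg_i$ is positive on it for each $i$ with $g_i=0$ at that point.

\begin{lemma}\label{lem:deform}
Let $f_s(x,y)$, $0\leq s\leq1$, be a smooth family of polynomials having $0$ as a regular value, and let $S_s=\{f_s=0\}$. Suppose that $S_s$ has an outward tangent vector at every point of $S_s\cap\pd X_1^\kappa$. If $S_0\cap X_1^\kappa$ is a trivial disk system, then so is $S_1\cap X_1^\kappa$.
\end{lemma}

\begin{proof}
Pointing outward is an open convex condition. A partition of unity therefore gives a family of outward vector fields $\xi_s$ near $\pd X_1^\kappa$, with $\xi_s$ tangent to $S_s$. A sufficiently close rounding of the corner of $X_1^\kappa$ is transverse to every $\xi_s$, and sliding along $\xi_s$ identifies the pair $(X_1^\kappa,S_s\cap X_1^\kappa)$ with its rounded version. The $S_s$ are all transverse to the rounded boundary, so they meet the rounded ball in a proper isotopy of surfaces. This extends to an isotopy of the ball, which preserves triviality.
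\end{proof}

\section{The eight families come from trinomials}\label{sec:curves}

Fix $d\geq3$ and $\pp\in\{0,1\}^3$, and put $q_j=d-p_{j+1}\geq2$. Fix $\kappa\in(0,1]$; if $\pp=(1,1,1)$, we also allow $\kappa=0$. We now write $X_j$ and $H_j$ for $X_j^\kappa$ and $H_j^\kappa$, and $V$ for $V_{\pp}$.

\begin{proposition}\label{prop:realize}
The curve $V$ is nonsingular and is in bridge position with respect to $\T_\kappa$. It has a hexagonal lattice diagram with $[L_j]=p_j\alpha_j+q_j\alpha_{j+1}$.
\end{proposition}

The equation of $V$ is $m_1+m_2+m_3=0$, where $m_j=z_{j+1}^{p_j}z_{j-1}^{d-p_j}$. A cyclic permutation of the coordinates preserves $\T_\kappa$ and only permutes the entries of $\pp$, so it is enough to compute in the chart $z_3=1$. There we use the family
\[
f_s=m_1+m_2+s\,m_3=y^{p_1}+x^{q_1}+s\,x^{p_3}y^{q_2},\qquad S_s=\{f_s=0\},\qquad 0\leq s\leq1,
\]
which joins a binomial curve $S_0$ to the affine part $S_1$ of $V$.

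Let $\TT=\{z_1z_2z_3\neq0\}$. Logarithms of moduli and arguments split $\TT$ as $\R^2\times\Sigma$; let $\Arg\colon\TT\to\Sigma$ be the projection. Consider the homomorphism
\[
\phi=[m_1:m_2:m_3]\colon\TT\to\TT .
\]
The exponent matrix of $(m_2/m_1,m_3/m_1)$ has determinant $q_1(q_2-p_1)+p_1p_3>0$. So $\phi$ is the product of a linear isomorphism of $\R^2$ and a finite covering of $\Sigma$.

\subsection{Smoothness and transversality}

\begin{lemma}\label{lem:smooth}
The curve $V$ is nonsingular, and $0$ is a regular value of every $f_s$.
\end{lemma}

\begin{proof}
The claim for $f_0=y^{p_1}+x^{q_1}$ is immediate. Along $y=0$, the polynomials $f_1$ and $f_0$ agree to first order, so $V$ is nonsingular where $z_2=0\neq z_3$. By cyclic symmetry it is nonsingular at all points outside $\TT$. Inside $\TT$ it is the preimage of a line under the covering $\phi$. Finally, $\phi$ is onto, so for $s>0$ a rescaling of $x$ and $y$ turns $f_1$ into a nonzero multiple of $f_s$.
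\end{proof}

The next lemma is the reason for rotating the trisection.

\begin{lemma}\label{lem:dominate}
On $H_j$, the two ratios $|m_{j\pm1}/m_j|$ are functions of the parameter $t$ in \eqref{eq:H}. They equal $1$ at $t=0$, have negative derivatives for $0\leq t<1$, and have sum less than $1$ at $t=1$.
\end{lemma}

\begin{proof}
On $H_2$ we have $|x|^2=1+\kappa t$ and $|y|^2=1-t$, so
\[
\Bigl|\frac{m_1}{m_2}\Bigr|^2=\frac{(1-t)^{p_1}}{(1+\kappa t)^{q_1}},\qquad
\Bigl|\frac{m_3}{m_2}\Bigr|^2=\frac{(1-t)^{q_2}}{(1+\kappa t)^{q_1-p_3}} .
\]
Here $q_2>0$ and $q_1>p_3$, and at least one of $\kappa$ and $p_1$ is positive.
\end{proof}

Off the core of $H_j$, let $\pd_t$ be the vector field that increases $t$ and fixes $\Arg$.

\begin{lemma}\label{lem:transverse}
Every $S_s$ misses the cores of $H_1$ and $H_2$. For $s>0$, it is transverse to $H_1$, $H_2$, and $\Sigma$, and it is nowhere tangent to $\pd_t$ on $H_1$ or $H_2$.
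\end{lemma}

\begin{proof}
Near $H_2$, put $u=m_1/m_2$ and $v=sm_3/m_2$. Near $H_1$, put $u=m_2/m_1$ and $v=sm_3/m_1$. In both cases $S_s$ is the zero set of $h=1+u+v$. By Lemma~\ref{lem:dominate}, we have $|u|,|v|\leq1$ on the solid torus and $|u|+|v|<1$ on its core. So $h\neq0$ on the core.

Let $s>0$, and consider a zero of $h$ in the solid torus. The real parts of $u$ and $v$ are at least $-1$ and have sum $-1$, so neither is positive. By Lemma~\ref{lem:dominate}, $\pd_th=\lambda u+\lambda'v$ with $\lambda,\lambda'<0$. Hence $\pd_th$ has positive real part. Since $\phi$ is a covering, we can also rotate $u$ and $v$ independently with $t$ fixed, and this changes $h$ at the rates $iu$ and $iv$. Their sum is $-i$, which together with $\pd_th$ spans $\mathbb C$ over $\R$. This proves transversality to the solid torus.

On $\Sigma$ we have $|u|=1$ and $|1+u|=s\in(0,1]$, so $u$ is not real. Then $iu$ and $iv=-i-iu$ already span $\mathbb C$, which proves transversality to $\Sigma$.
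\end{proof}

\subsection{Determining $V\cap H_j$}

\begin{lemma}\label{lem:arcs}
There is an embedded theta graph $\Theta=e_1\cup e_2\cup e_3\subset\Sigma$ such that $V\cap H_j$ is a trivial system of arcs with shadows $\aaa_j=\Arg(V\cap H_j)=\phi^{-1}(e_j)$.
\end{lemma}

\begin{proof}
A point $[w_1:w_2:w_3]\in\TT$ with $w_1+w_2+w_3=0$ is a triangle with side vectors $w_j$, possibly flat, up to rotation and dilation. We have $V\cap H_j=\phi^{-1}(\gamma_j)$, where $\gamma_j$ is the set of triangles whose side ratios $|w_{j\pm1}/w_j|$ are those of Lemma~\ref{lem:dominate} for some $t$.

These two ratios are at most $1$, and their sum decreases strictly from $2$, passing through $1$ at a single value $t_0<1$. So there are two mirror-image triangles for each $t<t_0$, one flat triangle for $t=t_0$, and none for $t>t_0$. Thus $\gamma_j$ is an arc joining the two equilateral triangles. In its interior, side $j$ is strictly the longest, so the three arcs $\gamma_j$ meet only at their ends.

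A triangle that is not flat is determined up to dilation by the directions of its sides. The three flat triangles in question have the distinct arguments $[-1:1:1]$, $[1:-1:1]$, and $[1:1:-1]$. So $\Arg$ is injective on $\gamma_1\cup\gamma_2\cup\gamma_3$, and the arcs $e_j=\Arg(\gamma_j)$ form an embedded theta graph.

By the product form of $\phi$, the map $\Arg$ takes the system of arcs $\phi^{-1}(\gamma_j)$ bijectively onto $\phi^{-1}(e_j)$. It is an immersion on these arcs, since they are nowhere tangent to $\pd_t$. Scaling $t$ down to $0$ is therefore an isotopy rel endpoints from $V\cap H_j$ to $\phi^{-1}(e_j)$.
\end{proof}

\subsection{Determining $V\cap X_j$}

\begin{lemma}\label{lem:disks}
The surface $V\cap X_j$ is a trivial disk system. Its intersection numbers with $\{z_j=0\}$ and $\{z_{j+1}=0\}$ are $p_j$ and $q_j$.
\end{lemma}

\begin{proof}
Take $j=1$ and write $(p,q)=(p_1,q_1)$. The curve $S_0=\{y^p+x^q=0\}$ is tangent to the generator $\xi$ of the flow $(x,y)\mapsto(e^{pr}x,e^{qr}y)$, $r\in\R$. We compute
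\[
\tfrac12\,dg_1(\xi)=q+\kappa(q-p)|x|^2\ \text{ on } H_1,\qquad
\tfrac12\,dg_2(\xi)=p|x|^2+\kappa q|y|^2\ \text{ on } H_2.
\]
So $\xi$ points outward along all of $\pd X_1$, except on the core of $H_2$ when $p=0$, and $S_0$ misses that core. For $s>0$, the curve $S_s$ has outward tangent vectors because it is transverse to $H_1$, $H_2$, and $\Sigma$. By Lemma~\ref{lem:deform}, it suffices to show that $S_0\cap X_1$ is trivial.

If $p=1$, the curves $y+cx^q=0$ for $0\leq c\leq1$ are all tangent to $\xi$. Lemma~\ref{lem:deform} then reduces the claim to the disk $\{y=0\}\cap X_1$, which Lemma~\ref{lem:rotate} carries to the trivial disk $D^2\times\{0\}\subset D^2\times D^2$.

If $p=0$, then $S_0\cap X_1$ consists of the $q$ disks $\{x=\zeta,\ |y|\leq1\}$ with $\zeta^q=-1$. The isotopy
\[
x=\zeta\sqrt{1+c\,\kappa(1-|y|^2)},\qquad 0\leq c\leq 1,
\]
moves them within $X_1$, rel boundary, onto meridian disks of $H_2$.

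Finally, the axes meet $\pd X_1$ in the two cores, which every $S_s$ misses. So the intersection numbers of $S_s\cap X_1$ with $\{x=0\}$ and $\{y=0\}$ do not depend on $s$. For $s=0$ they are $p$ and $q$.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Proposition~\ref{prop:realize}]
By Lemmas~\ref{lem:smooth}--\ref{lem:disks}, the curve $V$ is nonsingular and in bridge position, with shadow diagram $\phi^{-1}(\Theta)$. The arcs reach their shadows without crossing a coordinate line, so Lemma~\ref{lem:disks} gives $[L_j]=p_j\alpha_j+q_j\alpha_{j+1}$, as in \eqref{eq:pq}. In particular,
\[
\langle L_1,L_2\rangle=p_1p_2+(q_1-p_1)q_2\neq0 .
\]
Since $L_j=\phi^{-1}(e_j\cup e_{j+1})$, the curves $e_1\cup e_2$ and $e_2\cup e_3$ also have nonzero intersection number. A regular neighborhood of $\Theta$ is therefore not planar, so it is a once-punctured torus. Thus $\Theta$ cuts $\Sigma$ into one hexagon, with sides $e_1,e_2,e_3,e_1,e_2,e_3$ in order. Its preimage under the covering $\phi$ is a hexagonal lattice diagram.
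\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tri}]
The first assertion follows from Proposition~\ref{prop:realize} and Lemma~\ref{lem:rotate}. For the second, let $\K$ be a genus-minimizing surface of positive genus with a hexagonal lattice diagram, oriented so that $d\geq0$. The classes of degree $0$, $1$, and $2$ contain spheres, so $d\geq3$. Minimality gives $g(\K)\leq g(\C_d)$. By Proposition~\ref{prop:classify} and Remark~\ref{rmk:swap}, after possibly interchanging $z_1$ and $z_2$ we have $\pp=(p_1,p_2,p_3)\in\{0,1\}^3$. Also $q_j=d-p_{j+1}$ by Lemma~\ref{lem:degree}. The diagrams of $\K$ and $V_{\pp}$ now have the same classes $[L_j]$, so they are isotopic by Lemma~\ref{lem:cover}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\K$ admits a hexagonal lattice diagram. The interchange of $z_1$ and $z_2$ is isotopic to the identity, so Theorems~\ref{thm:tri} and~\ref{thm:MZ} show that $\K$ is isotopic to one of the nonsingular curves $V_{\pp}$, and hence to $\C_d$. Conversely, suppose that $\K$ is isotopic to $\C_d$. Then $d\geq3$ because the genus is positive. So $\K$ is isotopic to each $V_{\pp}$ of degree $d$ and admits its diagram.
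\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rigid}]
We have $\V_d=V_{(1,1,1)}$, so Proposition~\ref{prop:realize} applies with $\kappa=0$, and $c_j=\gcd(1,d-1)=1$. Interchanging $z_1$ and $z_2$ takes $\V_d$ to $\V_d'$. By Remark~\ref{rmk:swap}, the two diagrams belong to the families (A) and (E), respectively.
\end{proof}

\section{Questions}\label{sec:questions}

Trinomials suggest an approach to two problems from \cite[Section 6]{Z}. The first concerns surfaces that do not minimize genus. The opening paragraph of the proof of Proposition~\ref{prop:classify} makes no use of the genus. So for $d\geq3$, up to the interchange of $z_1$ and $z_2$, every hexagonal lattice diagram not treated above has $\pp\in\{-1,0,1\}^3$ with some entry equal to $-1$. For such $\pp$, the sum $m_1+m_2+m_3$ is a Laurent polynomial.

\begin{question}
Can this Laurent polynomial be used to decide whether the corresponding surface is $\C_d$ with trivial handles attached?
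\end{question}

The second concerns singular surfaces. If the $L_j$ are allowed to be arbitrary torus links, then coning them off in the $X_j$ produces a singular surface. The equation of $V_{\pp}$ makes sense whenever $0\leq p_j\leq d$.

\begin{question}
Suppose that a singular surface of this kind is isotopic to a complex curve. Must it be isotopic to a curve defined by a trinomial?
\end{question}

\end{document}
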